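\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\frp}{\mathfrak p}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\Fr}{\mathrm{Fr}}
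\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Darmon's conjecture for residually reducible representations]{Darmon's conjecture for Euler systems for residually reducible $p$-adic representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sano generalized Darmon's refined class number formula to Euler systems, and proved his formula for residually irreducible representations of core rank one. We treat any lattice $T$ in an absolutely irreducible representation, in any core rank, provided that the Euler factor at one prime $\ell\equiv1\pmod p$ is a unit. The formula then holds after multiplication by $p^{e(r-1)}$, where $p^e$ is the conductor of the order spanned by the Galois group and $r\geq1$ is the rank of $T^-$. No $\Z_p$-extension is used. We also show that the exponent $e(r-1)$ is optimal. In particular, the uncorrected formula is false in general.
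\end{abstract}

\maketitle

\section{Introduction}

A refined class number formula expresses the leading term of an element of a group ring as a class number times a regulator. Darmon \cite{D} conjectured such a formula for cyclotomic units over real quadratic fields, and Mazur and Rubin \cite{MR2} proved it away from $2$. Sano \cite{S} then proposed a version which makes sense for any Euler system.

Let $p$ be an odd prime, $T$ a $\Z_p$-lattice with an action of $G_\Q$, and $M$ a power of $p$. Let $c$ be an Euler system for $T$, and $n$ a product of Kolyvagin primes for $T/MT$. The theta element $\theta_n(c)$ is the leading term of $\sum_\sigma\sigma c_n\otimes\sigma$ in the augmentation filtration. Sano's formula is
\begin{equation}\label{sano}
\theta_n(c)\in h_n\cR_n,
\end{equation}
where $h_n$ is the order of a dual Selmer group and $\cR_n$ is a module of regulators. It is proved in \cite[Theorem 3.8]{S} under the hypotheses of the theory of Kolyvagin systems. Among other things, $T/pT$ must be absolutely irreducible, the core rank must be one, and $c$ must extend along the cyclotomic $\Z_p$-extension.

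We study (\ref{sano}) without these assumptions. Suppose that $T\otimes\Q_p$ is absolutely irreducible. Then $G_\Q$ spans an order $\cO$ in $\End(T)$. Let $e$ be the least integer such that $p^e\End(T)\subset\cO$. Thus $e=0$ exactly when $T/pT$ is absolutely irreducible. Let $r$ be the rank of the $(-1)$-eigenspace $T^-$ of complex conjugation, and suppose $r\geq1$. Our only further hypothesis is the following.
\begin{itemize}
\item[(U)] There is a prime $\ell\equiv1\pmod p$, unramified in $T$, such that $\det(1-\Fr_\ell\mid T)$ is a $p$-adic unit.
\end{itemize}
Our main theorem (Theorem \ref{main}) states that
\begin{equation}\label{ours}
p^{e(r-1)}\theta_n(c)\in h_n\cR_n
\end{equation}
for all $c$, $M$ and $n$. Only the classes of $c$ over tamely ramified fields are needed. So (\ref{sano}) itself holds if $T/pT$ is absolutely irreducible, in any core rank. It also holds if $r=1$, however reducible $T/pT$ may be.

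In all other cases the correction is needed. For every $e\geq1$ and $r\geq2$ we construct an example (with $p=3$, for instance) in which (\ref{ours}) fails for any smaller power of $p$. This is Theorem \ref{sharp}.

The case $n=1$ gives the bound
$$\mathrm{length}\,H^1_{\cF^*}(\Q,T^*)\leq\ind(c)+e(r-1)$$
for the dual Selmer group (Corollary \ref{cor}). For residually reducible $T$, the classical result \cite[Theorem 2.2.3]{R} asserts only finiteness.

Much has been proved since \cite{S}. Burns and Sano \cite{BS} constructed Euler systems of rank $r$ from determinants of cohomology, and proved congruences of Darmon type for them. Euler systems whose rank is the core rank were related to Stark systems by Burns, Sakamoto and Sano \cite{BSS}, and to determinants of Selmer complexes by Bullach and Burns \cite{BB}. Sakamoto and Kurihara \cite{SK} showed that all Euler systems of rank $r$ along a multiple $\Z_p$-extension come from determinants, up to Euler factors. They assume either hypotheses of Mazur--Rubin type, or a list which includes the vanishing of a $\mu$-invariant. Xu \cite{X} proved the Euler system divisibility at the prime $(p)$ of the Iwasawa algebra for residually absolutely irreducible $T$, with no big image hypothesis. When $e(r-1)=0$ our theorem overlaps with the consequences of these works, although it needs neither a $\Z_p$-extension nor a hypothesis on $\mu$-invariants. They do not give a formula in the range $e\geq1$, $r\geq2$.

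Hypothesis (U) holds if some element of $G_{\Q(\mu_p)}$ acts on $T/pT$ by a scalar other than $1$. Hence it holds for all but finitely many quadratic twists of any given $T$. It cannot be deleted from our theorem (Remark \ref{remU}). We have not been able to remove it for Euler systems which do extend along the cyclotomic tower. We also use the Euler system at all primes $\ell\equiv 1\pmod p$ outside a finite set, whereas \cite{S} uses only Kolyvagin primes. For these two reasons our theorem does not formally contain \cite[Theorem 3.8]{S}.

The proof has two parts. First we represent Galois cohomology by a matrix over the noncommutative ring $\cO$. We show that twisting by tame characters makes this matrix generic, up to a flat base change and subject to local constraints. The Euler system is therefore a specialization of a polynomial vector in the kernel of a generic matrix. Secondly, we use pairs of totally split primes to isolate a homogeneous component of this vector which has the least possible degree. Such a component is a linear combination of minors, and its denominators can be read off.

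Several ideas are borrowed. The passage to the limit is patching in the style of Taylor and Wiles. Primes with unit Euler factor are used to make Bockstein maps generic in \cite{X}. That paper also uses commutators, and a character which separates a module from its dual, as we do in Lemma \ref{cup}. Xu credits this method to Fan and Wan and to a manuscript released by OpenAI; see \cite[\S\S1.5, 1.7]{X}. The pigeonhole argument for pairs of primes is that of Neukirch \cite[\S9.5]{NSW}, also used in \cite{KLR}. The description of the regulator by Bockstein maps comes from \cite{BS}.

In \S\ref{secalg} we prove four algebraic lemmas, and in \S\ref{secst} we state the results. Auxiliary primes are constructed in \S\ref{secaux} and the generic matrix in \S\ref{secgen}. The two theorems are proved in \S\S\ref{secpf} and \ref{secex}.

\begin{notation}
For a set $U$ of primes, $H^i(U,\cdot)$ is the cohomology of the Galois group of the maximal extension of $\Q$ unramified outside $U$ and $\infty$. We write $Um$ for the union of $U$ with the set of prime divisors of $m$, and $\nu(m)$ for the number of these divisors. For a Galois module $\cM$ we put $\cM^*=\Hom(\cM,\mu_{p^\infty})$. The \emph{generic} element of a free module of finite rank is the element whose coordinates are new independent variables. We use freely the duality theorems and Euler characteristic formulas of \cite[Chapters VII and VIII]{NSW}.
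\end{notation}

\section{Exterior powers}\label{secalg}

In this section $H$ is a free module of finite rank over a commutative ring. A linear form on $H$ acts on $\bigwedge H$ by contraction. For a tuple $f=(f_1,\dots,f_N)$ of linear forms, we write
$$\wedge f=f_1\circ\dots\circ f_N:\ {\bigwedge}^{N+j}H\longrightarrow{\bigwedge}^jH.$$

\begin{lemma}\label{smith}
Let the ring be a quotient of a discrete valuation ring with uniformizer $p$, and suppose that $\coker f$ has finite length $l$. Then the image of $\wedge f$ is contained in the image of $p^l\bigwedge^j\ker f$.
\end{lemma}

\begin{proof}
Put $f$ in Smith normal form. Then $\wedge f$ is the product of the $N$ diagonal entries times the contraction by the first $N$ coordinates. The other basis vectors lie in $\ker f$.
\end{proof}

\begin{lemma}\label{BR}
Let the ring be a $\Q$-algebra, let $\rank H>N$, and let $f$ be the generic $N$-tuple of linear forms. Let $x\in H[f]$ be homogeneous with $f(x)=0$. If $\deg x<N$, then $x=0$. If $\deg x=N$, then $x=\wedge f(\Omega)$ for a unique $\Omega\in\bigwedge^{N+1}H$, and every linear form on $H$ which kills $x$ also kills $\Omega$.
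\end{lemma}

\begin{proof}
The Buchsbaum--Rim complex of a generic matrix over $\Q$ is exact \cite[Theorem A2.10]{E}. By flat base change, $\ker f$ is the image of $\wedge f$ on $\bigwedge^{N+1}H[f]$. The rest follows because the maximal minors of $f$ are linearly independent of degree $N$.
\end{proof}

The next lemma is the source of the exponent $e(r-1)$.

\begin{lemma}\label{denom}
Let the ring have no $p$-torsion, and let $H=H_1\oplus H_2$ with $H_1$, $H_2$ free of ranks $N$, $r$. Let $w:H_2\to H_1$ be generic, and put $f=(1,p^ew):H\to H_1$. If $\Omega\in\bigwedge^{N+1}H[1/p]$ satisfies $\wedge f(\Omega)\in H[w]$, then $p^{e(r-1)}\Omega\in\bigwedge^{N+1}H$.
\end{lemma}

\begin{proof}
A basis vector of $\bigwedge^{N+1}H$ omits $i$ basis vectors of $H_1$ and contains $i+1$ basis vectors of $H_2$, for some $i\leq r-1$. Choose one of the latter, and take the corresponding coordinate of $\wedge f(\Omega)$. In it, the given coefficient of $\Omega$ is multiplied by $\pm p^{ei}$ times an $i\times i$ minor of $w$. Different coefficients are multiplied by different minors, and different minors have no monomial in common. So $p^{ei}$ times the coefficient is integral.
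\end{proof}

Now let $n$ be a square-free integer. For each prime $\ell\mid n$ let $G_\ell$ be a cyclic $p$-group with generator $\sigma_\ell$, and put $X_\ell=\sigma_\ell-1$. For $d\mid n$ put $G_d=\prod_{\ell\mid d}G_\ell$ and $X_d=\prod_{\ell\mid d}X_\ell$. Let $R$ be the ring of integers of a finite unramified extension of $\Q_p$, and put
$$\Lambda_d=R[G_d][[Y]].$$
We write $\pi_d$ for the maps which set $X_\ell=0$ for all $\ell\nmid d$. The ideal $\frp$ generated by $p$ and the $X_\ell$ is the only associated prime of $\Lambda_d/p$. Hence elements outside $\frp$ are not zero divisors, and
\begin{equation}\label{hartogs}
\Lambda_d=\Lambda_d[1/p]\cap\Lambda_{d,\frp}.
\end{equation}

\begin{lemma}\label{euler}
Let $H$ be free over $\Lambda_n$, and let $\alpha_\ell,\beta_\ell$ $(\ell\mid n)$ be part of a basis of its dual. Let $E_\ell\in\Lambda_n\setminus\frp$, and put $\rho_\ell=E_\ell\alpha_\ell+X_\ell\beta_\ell$. Let $\rho^{(d)}$ be the tuple whose entry at $\ell\mid n$ is $\rho_\ell$ if $\ell\mid d$, and $\alpha_\ell$ otherwise. Suppose that $\Omega_d\in\bigwedge^jH\otimes\Lambda_d$ $(d\mid n)$ satisfy
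$$\rho_\ell(\Omega_d)=0\quad(\ell\mid n),\qquad\pi_{d/\ell}\Omega_d=E_\ell\Omega_{d/\ell}\quad(\ell\mid d).$$
Then there is $\Xi\in\bigwedge^{j+\nu(n)}H$ such that $\Omega_d=\pi_d(\wedge\rho^{(d)}(\Xi))$ for all $d$.
\end{lemma}

\begin{proof}
Write $H=H_0\oplus\bigoplus_\ell(\Lambda_n\alpha_\ell^\vee\oplus\Lambda_n\beta_\ell^\vee)$, using the dual basis. Put $k_{\ell,d}=E_\ell\beta_\ell^\vee-X_\ell\alpha_\ell^\vee$ if $\ell\mid d$, and $k_{\ell,d}=\beta_\ell^\vee$ otherwise. Over $\Lambda_{d,\frp}$, the common kernel of the $\rho_\ell$ is spanned by $H_0$ and the $k_{\ell,d}$. So there are unique $\omega_{m,d}\in\bigwedge H_0\otimes\Lambda_{d,\frp}$ with
$$\Omega_d=\sum_{m\mid n}\omega_{m,d}\wedge\bigwedge_{\ell\mid m}k_{\ell,d}.$$
For $\ell\mid d$, the element $\pi_{d/\ell}\omega_{m,d}$ equals $\omega_{m,d/\ell}$ if $\ell\mid m$, and $E_\ell\omega_{m,d/\ell}$ otherwise.

We claim that $\omega_{m,d}$ is integral. The ring $\Lambda_d[1/p]$ is a product of factors given by characters of $G_d$. Take such a character, and let $d'$ be the least divisor of $d$ such that it factors through $G_{d'}$. On this factor $\omega_{m,d}$ is a multiple of $\omega_{m,d'}$, and $X_{\gcd(m,d')}$ is invertible. Moreover $\pm X_{\gcd(m,d')}\omega_{m,d'}$ is a coefficient of $\Omega_{d'}$. So $\omega_{m,d}$ is defined over $\Lambda_d[1/p]$, and the claim follows from (\ref{hartogs}).

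Fix $m$. By induction on $d\mid n/m$, we find $\eta_d\in\bigwedge H_0$ such that
$$\omega_{m,md}=\sum_{d'\mid d}\eta_{d'}X_{d'}\prod_{\ell\mid d/d'}E_\ell\quad\text{over }\Lambda_{md}.$$
Indeed, the left side minus the terms with $d'\neq d$ is killed by each $\pi_{md/\ell}$ with $\ell\mid d$, so it is divisible by $X_d$. Thus $\omega_{m,n}\in\prod_{\ell\mid n/m}(E_\ell,X_\ell)\cdot\bigwedge H_0$. Now $\rho_\ell$ sends $\alpha^\vee_\ell$, $\beta^\vee_\ell$ and $\alpha_\ell^\vee\wedge\beta_\ell^\vee$ to $E_\ell$, $X_\ell$ and $k_{\ell,n}$. Hence $\Omega_n=\wedge\rho^{(n)}(\Xi)$ for some $\Xi$. For general $d$, apply $\pi_d$ and cancel $\prod_{\ell\mid n/d}E_\ell$.
\end{proof}

\section{The statement of the main theorem}\label{secst}

Let $p$ be odd. Let $T$ be a free $\Z_p$-module of finite rank with a continuous action $\varrho$ of $G_\Q$, unramified outside a finite set $S$ of primes containing $p$. We assume that $T\otimes\Q_p$ is absolutely irreducible and that (U) holds. We define $\cO$, $e$ and $r$ as in the introduction.

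Let $\cP$ be the set of primes $\ell\notin S$ with $\ell\equiv1\pmod p$, and put $P_\ell(x)=\det(1-\Fr_\ell x\mid T)$. For a square-free product $m$ of primes in $\cP$, let $\Q(m)$ be the maximal $p$-extension of $\Q$ in $\Q(\mu_m)$, and let $G_m$ be its Galois group. As in \cite[\S3]{S}, a generator of $\Z_p(1)$ determines generators $\sigma_\ell$ of $G_\ell$. We lift them to inertia, and we choose $\Fr_\ell\in G_{\Q_\ell}$ to be trivial on $\mu_\ell$. The group $G_\Q$ acts on $\Z_p[G_m]$ by the tautological character $\chi_m$.

\begin{definition}
A \emph{tame Euler system} is a family of classes $c_m\in H^1(Sm,T\otimes\Z_p[G_m])$, with $m$ as above, such that $\pi_{m/\ell}c_m=P_\ell(\Fr_\ell)c_{m/\ell}$ for all $\ell\mid m$.
\end{definition}

By Shapiro's lemma $c_m$ is the same as a class in $H^1(\Q(m),T)$ which is unramified outside $Sm$, and the relation is the usual norm relation. An Euler system in the sense of \cite{MR1,S} for the set $\cP$ which extends along the cyclotomic tower gives a tame Euler system, by \cite[Corollary B.3.5]{R}.

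Fix a power $M>1$ of $p$ and put $A=T/MT$. Let $\cN$ be the set of square-free products of primes $\ell\in\cP$ such that $M\mid\ell-1$ and $A/(\Fr_\ell-1)A\simeq\Z/M$. Let $n\in\cN$, and let $I_n$ be the augmentation ideal of $\Z[G_n]$. We identify the symmetric algebra of $I_n/I_n^2\otimes\Z/M$ with the polynomial ring $(\Z/M)[X_\ell:\ell\mid n]$. For $\ell\mid n$, the element $P_\ell(\Fr_\ell)$ defines a linear form $\bar P_\ell$ in this ring, which does not involve $X_\ell$.

Fix an isomorphism $A^{\Fr_\ell=1}\simeq\Z/M$, and write $P_\ell(x)\equiv(x-1)Q_\ell(x)\pmod M$. The map $Q_\ell(\Fr_\ell^{-1}):A/(\Fr_\ell-1)A\to A^{\Fr_\ell=1}$ is bijective \cite[Corollary A.2.7]{R}. For $x\in H^1(\Q,A)$ put
$$v_\ell(x)=x(\sigma_\ell),\qquad u_\ell(x)=-Q_\ell(\Fr_\ell^{-1})x(\Fr_\ell),\qquad\varphi_\ell=-X_\ell u_\ell-\bar P_\ell v_\ell.$$

Let $\kappa'_n\in H^1(\Q,A)$ be Kolyvagin's derivative class. Its restriction to $\Q(n)$ is $\prod_{\ell\mid n}(\sum_ii\sigma_\ell^i)c_n$. This determines it, since (U) implies $H^0(\Q(n),A)=0$. The theta elements $\theta_n(c)\in H^1(\Q,A)[X_\ell:\ell\mid n]$ are defined recursively by
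\begin{equation}\label{rec}
\sum_{d\mid n}(-1)^{\nu(n/d)}\theta_d(c)\prod_{\ell\mid n/d}\pi_d(\bar P_\ell)=\kappa'_nX_n.
\end{equation}

Let $\cF$ be the canonical Selmer structure of \cite[Definition 3.2.1]{MR1}. Write $\cF^n$ for its relaxation at $n$, and $(\cF^*)_n$ for the dual of $\cF^n$. Put
$$h_n=|H^1_{(\cF^*)_n}(\Q,A^*)|,\qquad\cR_n=\wedge(\varphi_\ell)_{\ell\mid n}\Bigl({\bigwedge}^{\nu(n)+1}H^1_{\cF^n}(\Q,A)\Bigr).$$
Sano's theta element and regulator are the images of $\theta_n(c)$ and $\cR_n$ in $H^1(\Q,A)\otimes I_n^{\nu(n)}/I_n^{\nu(n)+1}$; see \cite[Definition 3.2 and Remark 3.7]{S}.

We also use a smaller Selmer structure $\cG$. For $v\in S$, let $\cG_v\subset H^1(\Q_v,A)$ be the image of the Iwasawa cohomology of $T$ over the unramified $\Z_p$-extension of $\Q_v$. Outside $S$ we take the unramified condition. For $v\ne p$ these Iwasawa classes are unramified \cite[\S B.3]{R}, and $\cF$ imposes no condition on $H^1(\Q_p,T)$. So $\cG\subset\cF$. Define $h_n^\cG$ and $\cR_n^\cG$ with $\cG$ in place of $\cF$. Then $h_n$ divides $h_n^\cG$, and $\cR_n^\cG\subset\cR_n$.

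\begin{theorem}\label{main}
Suppose that $T\otimes\Q_p$ is absolutely irreducible, that $r\geq1$, and that {\rm(U)} holds. Then for every tame Euler system $c$, every $M$ and every $n\in\cN$ we have
$$p^{e(r-1)}\theta_n(c)\in h_n^\cG\cR_n^\cG\subset h_n\cR_n.$$
\end{theorem}

The gain from $\cF$ to $\cG$ is of the same kind as the Tamagawa factors in \cite[Theorem 1.4]{SK}.

\begin{corollary}\label{cor}
Under these hypotheses, put $\ind(c)=\sup\{i:c_1\in p^iH^1(\Q,T)\}$. Then $H^1_{\cF^*}(\Q,T^*)$ has length at most $\ind(c)+e(r-1)$.
\end{corollary}

\begin{proof}
Suppose that the length is at least $j$. The group $H^1_{\cF^*}(\Q,A^*)$ maps onto the $M$-torsion of $H^1_{\cF^*}(\Q,T^*)$. So $p^j$ divides $h_1$ for large $M$. By the theorem, $p^{e(r-1)}c_1$ vanishes in $H^1(\Q,T/p^jT)$. It is therefore divisible by $p^j$ in the torsion-free group $H^1(\Q,T)$.
\end{proof}

\begin{theorem}\label{sharp}
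Let $p$ be an odd prime with $(1+\sqrt2)^{p^2-1}\not\equiv1\pmod{p^2}$, for example $p=3$. Let $e\geq1$, $r\geq2$ and $M=p^{e(r-1)}$. There are a lattice $T$ as in Theorem \ref{main} with invariants $e$ and $r$, an integer $n\in\cN$, and an Euler system $c$ for $T$ over the maximal abelian $p$-extension of $\Q$, such that
$$\cR_n=0\quad\text{and}\quad p^{e(r-1)-1}\theta_n(c)\neq0\ \text{ in }H^1(\Q,A)\otimes I_n^{\nu(n)}/I_n^{\nu(n)+1}.$$
\end{theorem}

\begin{remark}\label{remU}
Theorem \ref{main} is false without (U). Take $T=\Z_p(1)$ and $S=\{p,q\}$. The Kummer class of $q$ over $\Q(m)$, multiplied by $\prod_{\ell\mid m}(1-\ell)/|G_\ell|$, defines a tame Euler system. Its bottom class is ramified at $q$, so it does not lie in $\cR_1$.
\end{remark}

We end this section by relating $\kappa_n'$ and $\varphi_\ell$ to cohomology over group rings. Let $(X^2)$ be the ideal generated by all the $X_\ell^2$.

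\begin{lemma}\label{dict}
{\rm(i)} Given $c$, there is a family $\tilde c_m\in H^1(Sm,T\otimes\Z_p[G_m])$ such that
$$\pi_{m/\ell}\tilde c_m=P_\ell(\ell^{-1}\Fr_\ell)\tilde c_{m/\ell},$$
and such that $\tilde c_n$ and $c_n$ agree in $H^1(\Q,A[G_n]/(X^2))$ for $n\in\cN$. Conversely, every such family $\tilde c$ corresponds to some $c$.

{\rm(ii)} If $p^j\tilde c_n$ equals $\kappa X_n$ in this group, with $\kappa\in H^1(\Q,A)$, then $\kappa=p^j\kappa'_n$.

{\rm(iii)} For $\ell\mid n$, the connecting map of $A[G_n]/I_n^2\to A$ followed by localization,
$$H^1(\Q,A)\to H^2(\Q_\ell,A)\otimes I_n/I_n^2\simeq\Z/M\otimes I_n/I_n^2,$$
is a unit multiple of $\varphi_\ell$.
\end{lemma}

\begin{proof}
(i) This is the construction of \cite[Lemma 9.6.1]{R}. Let $N_\ell$ be the norm element of $G_\ell$, and put
$$\tilde c_m=\sum_{d\mid m}c_d\prod_{\ell\mid m/d}N_\ell\,\frac{P_\ell(\ell^{-1}\Fr_\ell)-P_\ell(\Fr_\ell)}{|G_\ell|}.$$
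The relation follows by pairing the terms for $d$ and $d\ell$. For $\ell\in\cN$ we have $N_\ell\in(M,X_\ell^2)$, as $p$ is odd. For the converse, exchange the two Euler factors.

(ii) The restriction of $c_n$ to $\Q(n)$ is $\sum_\sigma\sigma c_n\otimes\sigma$. Modulo $(M,X^2)$, its coefficient of $X_n$ is the restriction of $\kappa_n'$.

(iii) The connecting map is the cup product with $\chi_n-1$. Identify $H^2(\Q_\ell,A)$ with $A/(\Fr_\ell-1)A$. Up to a unit, the local cup product is
$$X_\ell\,x(\Fr_\ell)-(\chi_n(\Fr_\ell)-1)\,x(\sigma_\ell).$$
Apply $Q_\ell(\Fr_\ell^{-1})$, and note that $\bar P_\ell=Q_\ell(1)(\chi_n(\Fr_\ell)-1)$.
\end{proof}

\section{Auxiliary primes}\label{secaux}

Call $g\in G_\Q$ \emph{admissible} if it fixes $\mu_p$ and $1-\varrho(g)$ is invertible. In that case $1-\varrho(g)\in\cO^\times$, by the Cayley--Hamilton theorem. Admissibility depends only on the restriction of $g$ to $K_0=\Q(T/pT,\mu_p)$. Let $\cI\subset\cP$ be the set of primes with admissible Frobenius. By (U), admissible elements exist. Let $\gamma$ be the prime-to-$p$ part of one of them. It has the same eigenvalues on $T/pT$, so it is admissible, and it fixes $\mu_{p^\infty}$. Let $p^a$ be the $p$-part of $[K_0:\Q]$.

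\begin{lemma}\label{GW}
Let $U\supset S$ be a finite set of primes, and let $\psi_v:G_{\Q_v}\to\Z/p^k$ $(v\in U)$ be characters. Suppose that for each $v$, either $\psi_v$ is $p^a$ times a character, or $v$ splits completely in $K_0(\mu_{p^k})$. Then the $\psi_v$ are the restrictions of a character $G_\Q\to\Z/p^k$ unramified outside $U\cup\cI$.
\end{lemma}

\begin{proof}
By global duality, it suffices to show that $(\psi_v)$ is orthogonal to each $y$ in the finite group $H^1(U,\mu_{p^k})$ which is locally trivial at all primes of $\cI\setminus U$. By Chebotarev's theorem, such a $y$ vanishes on the coset $\gamma G_{K_0(\mu_{p^k})}$. So it vanishes on $G_{K_0(\mu_{p^k})}$, and is locally trivial at the split primes. Also $p^ay=0$, since $H^1(\Q(\mu_{p^k})/\Q,\mu_{p^k})=0$.
\end{proof}

\begin{lemma}\label{pairs}
Let $K/\Q$ be a finite Galois extension with group $\Delta$, which contains $\mu_{p^k}$ and is unramified outside a finite set $U\ni p$. For any $g$ there is a set $Q$ of $2g$ primes outside $U$, split completely in $K$ and divided into $g$ pairs, with the following property.

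For $q\in Q$ there are a decomposition group, and in it a generator $\sigma_q$ of inertia in its abelianization modulo $p^k$, and a Frobenius lift $F_q$. For each pair $\{q,q'\}$ there is $D\in(\Z/p^k)[\Delta]$ such that
$$x(F_q)=x(F_{q'})=D\bigl(x(\sigma_q)+x(\sigma_{q'})\bigr)$$
for every $\Delta$-equivariant homomorphism $x$ from $G_K$ to a $(\Z/p^k)[\Delta]$-module which is unramified outside $U\cup Q$.
\end{lemma}

\begin{proof}
We consider elements $\varpi$ of $K$ which generate primes of degree one, lie over distinct rational primes outside $U$, and are local $p^k$-th powers above $U$. A prime of degree one which splits in a suitable ray class field, unramified outside $U$, has such a generator.

Write the $p^k$-th power residue symbol additively as $[\alpha,\varpi]\in\Z/p^k$. By the reciprocity law it is symmetric on distinct conjugates of our elements. Also $[\delta\alpha,\delta\varpi]=\omega(\delta)[\alpha,\varpi]$, where $\omega$ is the cyclotomic character. Put $s_\varpi(\delta)=[\varpi,\delta\varpi]$ for $\delta\neq1$, and $s_\varpi(1)=0$. Then $\omega(\delta)s_\varpi(\delta^{-1})=s_\varpi(\delta)$.

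Suppose that finitely many $\varpi$ have been chosen. The extensions $K((\delta\varpi)^{1/p^k})$ are totally ramified at distinct primes, so they are independent of each other and of the ray class field. Hence we can find a new $\varpi'$ with prescribed symbols $[\delta\varpi,\varpi']$. Choose in this way a sequence with $[\varpi_j,\delta\varpi_i]=s_{\varpi_i}(\delta)$ for all $i<j$ and all $\delta$. Then also
$$[\varpi_i,\delta\varpi_j]=\omega(\delta)s_{\varpi_i}(\delta^{-1})=s_{\varpi_i}(\delta).$$
Two members $\varpi,\varpi'$ of the sequence have the same function $s$. They give the first pair. Construct the later pairs in the same way, requiring all symbols with conjugates of the earlier pairs to vanish.

Use the decomposition group at $(\varpi)$. Let $F_q$ be the local Artin symbol of $\varpi$, and $\sigma_q$ that of a unit $\alpha$ with $[\alpha,\varpi]=1$. The product formula for $\varpi$ gives
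$$x(F_q)+\sum_{\delta}s(\delta)\omega(\delta)^{-1}\delta\bigl(x(\sigma_q)+x(\sigma_{q'})\bigr)=0.$$
The product formula for $\varpi'$ gives the same expression for $x(F_{q'})$.
\end{proof}

Now fix a finite set $U\supset S$ disjoint from $\cI$. Let $\Gamma$ be the Galois group of the maximal extension of $\Q$ unramified outside $U\cup\cI\cup\{\infty\}$. A \emph{twist} is a character $\chi:\Gamma\to1+\mathfrak m_B$, where $B$ is a finite commutative local ring with residue field $\F_p$. Put $\cO_B=\cO\otimes B$. A \emph{$\chi$-module} is a finite left $\cO_B$-module $\cM$, on which $g\in\Gamma$ acts by $\varrho(g)\chi(g)$. We write $H^i(\cM)=H^i(\Gamma,\cM)$.

The operator $\gamma-1$ is bijective on $\cM$ and $\cM^*$, so their invariants vanish. For $\ell\in\cI$, all the cohomology of $\cM$ and $\cM^*$ over $\Q_\ell$ vanishes, as one checks on simple modules. Hence $H^i(\cM)$ can be computed with any finite subset of $\cI$ containing the primes of $\cI$ at which $\chi$ ramifies.

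Let $H^i_c$ denote cohomology with compact support at $U$. Its cochains are pairs $(x,(x_v)_{v\in U})$, with differential $(dx,(x|_{G_{\Q_v}}-dx_v)_v)$. By global duality, $H^2_c(\cM)$ is dual to $H^1(\cM^*)$, and $H^3_c(\cM)=0$. In particular $H^2_c$ is right exact on $\chi$-modules, and the map
\begin{equation}\label{onto}
H^2(\cM)\longrightarrow\bigoplus_{v\in U}H^2(\Q_v,\cM)
\end{equation}
is surjective.

\begin{lemma}\label{cup}
Suppose that $g_0\in G_\Q$ acts trivially on $T$ and $\mu_{p^\infty}$, and put $\zeta=\chi(g_0)$. Let $\xi:\Gamma\to\cM$ be a cocycle whose class is killed by no non-zero homomorphism from $\cM$ to a $\chi$-module. Suppose $p^kB=0$. Then every element of $(\zeta-1)^3H^2_c(\cM)$ is represented by
$$(\psi\cup\xi,(b_v\xi)_{v\in U}),$$
where $b_v\in B$, and $\psi$ is a $B$-linear combination of characters $\Gamma\to\Z/p^k$ which are trivial on $G_{\Q_v}$ for all $v\in U$.
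\end{lemma}

\begin{proof}
Choose a surjection $f\mapsto\bar f$ from a finite free $\Z/p^k$-module $\Phi$ onto $B$. Let $\Gamma$ act on $\widetilde\cM=\cM\oplus\Phi$ by $g(x,f)=(gx+\bar f\xi(g),f)$. A class in $H^1_c(\Phi)$ is a pair $(\psi,(b_v))$ with $\psi$ locally trivial at $U$. The connecting map sends it to $(\xi\cup\bar\psi,(-\bar b_v\xi))$. This is cohomologous to $-(\bar\psi\cup\xi,(\bar b_v\xi))$, because the pointwise product $\bar\psi\xi$ vanishes locally and has coboundary $-\bar\psi\cup\xi-\xi\cup\bar\psi$. So it suffices to show that $(\zeta-1)^3$ kills every $y\in H^1(\cM^*)$ which is orthogonal to the image of the connecting map.

Restrict the ramification to $U$ and a large finite subset $\cI_0$ of $\cI$. Then $y$ extends to a character of $H^2_c(\widetilde\cM)$. By duality, $y$ lifts to a class $\tilde y$ with values in $\widetilde\cM^*$ which is locally trivial at $\cI_0$. As $\cI_0$ grows, these lifts stay in a fixed finite group. So one of them is locally trivial at all of $\cI$. By Chebotarev's theorem,
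\begin{equation}\label{loctriv}
\tilde y(g)\in(g-1)\widetilde\cM^*\quad\text{for every admissible }g.
\end{equation}

Let $G'$ be the kernel of the action of $G_\Q$ on $T/pT\oplus\cM\oplus\mu_{p^k}$. On $G'$, both $\xi$ and $y$ are equivariant homomorphisms. Let $g_1,g_2\in G'$. Their commutator $g_3$ acts trivially on $\widetilde\cM^*$, and
$$\tilde y(g_3)=(g_1-1)\tilde y(g_2)-(g_2-1)\tilde y(g_1)\in\Phi^*.$$
Applying (\ref{loctriv}) to $\gamma$ and $g_3\gamma$, we get $\tilde y(g_3)\in(\gamma-1)\widetilde\cM^*$. This group meets $\Phi^*$ trivially, because $\gamma-1$ is zero on $\Phi^*$ and injective on $\cM^*$. So $\tilde y(g_3)=0$, which means that
$$\langle y(g_1),b\xi(g_2)\rangle=\langle y(g_2),b\xi(g_1)\rangle\qquad(b\in B).$$
Conjugating $g_2$ by $g_0$ multiplies $\xi(g_2)$ by $\zeta$ and $y(g_2)$ by $\zeta^{-1}$. It follows that $(\zeta^2-1)y(G')$ is orthogonal to the $B$-span $\cM'$ of $\xi(G')$. Note that $\cM'$ is an $\cO_B$-submodule.

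For any $g$, the commutator $[g_0,g]$ lies in $G'$, and
$$\xi([g_0,g])=(\zeta-1)\xi(g)-(g-1)\xi(g_0).$$
Hence the map $\zeta-1:\cM\to\cM/\cM'$ kills the class of $\xi$, and so $(\zeta-1)\cM\subset\cM'$. As $\zeta+1$ is a unit, we obtain $(\zeta-1)^2y(G')=0$. The same commutator identity for $y$ now shows that $(\zeta-1)^3y$ is a coboundary.
\end{proof}

\section{Generic matrices}\label{secgen}

\begin{definition}
A \emph{model} of a twist $\chi$ is a complex $\partial:\Pi^1\to\Pi^2$ of finitely generated projective right $\cO_B$-modules in degrees $1$ and $2$, with a linear chain map $\iota$ to the cochain complex $C^\bullet(\Gamma,\cO_B)$, such that $\iota\otimes\cM$ is a quasi-isomorphism for every $\chi$-module $\cM$.
\end{definition}

The cochain complex is perfect and compatible with tensor products \cite[Proposition 1.6.5]{FK}, and $H^i(\cM)=0$ for $i\neq1,2$. So models exist. By forming a fibre product, we may take for $\Pi^2\to H^2(\cO_B)$ any surjection from a free module of finite rank. Let $\epsilon\in\cO$ be the projector onto $T^-$ given by complex conjugation. The Euler characteristic formula for simple modules shows that
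$$\Pi^1\simeq\Pi^2\oplus\epsilon\cO_B.$$

A model over a quotient $B/\mathfrak b$ lifts to $B$, with any prescribed lift of the map from $\Pi^2$ to $H^2$. To see this, lift $\iota$ in degree $2$ to cocycles in the prescribed classes. Lift $\partial$, and $\iota$ in degree $1$, arbitrarily. The error $d\iota-\iota\partial$ takes values in the $2$-cocycles of $\mathfrak b\cO_B$. It can be removed, since $\Pi^2\mathfrak b$ maps onto $H^2(\mathfrak b\cO_B)$. The quasi-isomorphism property need only be checked on simple modules.

Given a model, let $\cX$ be the cokernel of the transpose of $\partial$. Then
\begin{equation}\label{rep}
H^1(\cM)=\ker(\partial\otimes\cM)=\Hom_{\cO_B}(\cX,\cM).
\end{equation}
Let $x_\cX\in\Pi^1\otimes\cX$ correspond to the identity. For a right module $L$, evaluation at $x_\cX$ gives
\begin{equation}\label{eval}
\Hom(\Pi^1,L)/\Hom(\Pi^2,L)\partial\ \simeq\ L\otimes\cX.
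\end{equation}

\begin{proposition}\label{deform}
Let $\chi_0$ be a twist over $B_0$ with a model $(\partial_0,\iota_0)$. Let $J$ be the kernel of $\Pi^2\to\bigoplus_{v\in U}H^2(\Q_v,\cO_{B_0})$. Let finitely many maps
$$\eta_i\in(\chi_0(g_i)-1)^3\Hom(\Pi^1,J)$$
be given, where each $g_i$ acts trivially on $T$ and $\mu_{p^\infty}$. Put $B=B_0[Z_i]_i/(Z)^k$ with $k\geq2$. Then $\chi_0$ lifts to a twist $\chi$ over $B$ which equals $\chi_0$ on $G_{\Q_v}$ for $v\in U$, and the model lifts to a model of $\chi$ with
$$\partial\in\Hom(\Pi^1,J)\otimes_{B_0}B,\qquad\partial\equiv\partial_0+\sum_iZ_i\eta_i\pmod{(Z)^2}.$$
\end{proposition}

\begin{proof}
The group $H^2_c(\cO_{B_0})$ maps onto $J/\partial_0\Pi^1$. So $\eta_i$ lifts to an element $\eta_i^c$ of $(\chi_0(g_i)-1)^3\Hom(\Pi^1,H^2_c(\cO_{B_0}))$. By right exactness, $H^2_c(\cO_{B_0})\otimes\cX=H^2_c(\cX)$. By (\ref{rep}), Lemma \ref{cup} applies to $\xi=\iota_0(x_\cX)$. It gives
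$$\eta^c_i(x_\cX)=[(\psi_i\cup\xi,(b_{iv}\xi)_v)],\qquad\psi_i=\sum_jb'_{ij}\psi_{ij}.$$
Here we take the $\psi_{ij}$ with values in $\Z/p^{k'}$, where $p^{k'}$ kills both $B$ and $1+\mathfrak m_B$. Put
$$\chi=\chi_0\prod_{i,j}(1+b'_{ij}Z_i)^{\psi_{ij}}.$$
For $v\in U$ we have $H^2(\Q_v,\cO_B)=H^2(\Q_v,\cO_{B_0})\otimes B$. Since (\ref{onto}) is surjective, we can lift the model so that the map from $\Pi^2$ to this group is $1-\sum_ib_{iv}Z_i$ times the given one. Then $\partial$ has image in $J\otimes B$.

Fix $i$. Let $\eta$ and $\iota_1$ be the coefficients of $Z_i$ in $\partial$ and $\iota$. As $\iota$ is a chain map,
$$d\iota_1+\psi_i\cup\iota_0=\iota_1\partial_0+\iota_0\eta\quad\text{on }\Pi^1.$$
On $\Pi^2$, our normalization gives $\iota_1=-b_{iv}\iota_0+df_v$ locally at $v$, for some linear map $f_v$ to local $1$-cochains. Therefore
$$\eta^c=\bigl(\iota_0\eta,\ (\iota_1+b_{iv}\iota_0-f_v\partial_0)_v\bigr)$$
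maps $\Pi^1$ to cocycles with compact support, and it lifts $\eta$. Since $\partial_0x_\cX=0$, we have
$$\eta^c(x_\cX)=d(\iota_1x_\cX,0)+(\psi_i\cup\xi,(b_{iv}\xi)_v).$$
So $\eta$ and $\eta_i$ have the same image in $(J/\partial_0\Pi^1)\otimes\cX$. By (\ref{eval}), $\eta-\eta_i=\partial_0\alpha_i+\alpha'_i\partial_0$ with $\alpha_i\in\End(\Pi^1)$ and $\alpha'_i\in\Hom(\Pi^2,J)$. Now change bases so that $\partial$ becomes $(1-\sum Z_i\alpha'_i)\partial(1-\sum Z_i\alpha_i)$.
\end{proof}

We now fix $M$ and $n\in\cN$, and describe the shape of our matrices. Put $\Lambda=\Lambda_n=\Z_p[G_n][[Y]]$. For $v\in Sn$, let $\lambda_v:G_{\Q_v}\to\Lambda^\times$ be the product of $\chi_n$ and the unramified character sending Frobenius to $(1+Y)^{p^a}$. By local duality, $H^2(\Q_v,\cO_\Lambda(\lambda_v))$ is the module of coinvariants of $\cO_\Lambda(\lambda_v)(-1)$. We present it as the cokernel of a map $j_v:\cO_\Lambda^{g_v}\to\cO_\Lambda$ as follows.
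\begin{itemize}
\item For $v\in S$, the components of $j_v$ are the operators $1-\tau$ on $\cO_\Lambda(\lambda_v)(-1)$, where $\tau$ runs over a finite set of topological generators of $G_{\Q_v}$.
\item For $\ell\mid n$, we take $j_\ell=(W_\ell,X_\ell)$, where $W_\ell=1-\ell^{-1}\varrho(\Fr_\ell)\lambda_\ell(\Fr_\ell)$. We put $E_\ell=\det(W_\ell\mid T\otimes\Lambda)$.
\end{itemize}
Let $\bar\cO$ be the quotient of $\cO$ by its radical, and let $j_0$ be the identity map of $\cO_\Lambda^{g_0}$, where $g_0=\dim H^1(S,\bar\cO^*)$. Write
$$j=j_0\oplus\bigoplus_{v\in Sn}j_v:\ \cO_\Lambda^g\longrightarrow\cO_\Lambda^{g'}.$$
Since $(1+Y)^{p^a}$ is transcendental over $\F_p$, the map $j$ is surjective at $\frp$, and $E_\ell\notin\frp$. Put
$$\Pi^2=\cO^{g'}\oplus\cO^{2g},\quad\Pi=\Pi^2\oplus\epsilon\cO,\quad\Pi_T=\Pi\otimes_\cO T,\quad N=g\rank T.$$
A \emph{triple} is an element $(\mu,\ba,\bb)$ of $\Hom_\cO(\Pi,\cO^g\oplus\cO^{2g}\oplus\cO^{2g})$, possibly after extension of scalars. We write $\mu_0$ and $\mu_v$ for the components of $\mu$. With two more variables $s$ and $t$, a triple defines a map
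$$\partial(\mu,\ba,\bb)=(j\mu,\ s\ba-t\bb):\ \Pi\longrightarrow\Pi^2.$$

\begin{definition}
Let $\Lambda[w]$ be the polynomial ring on the coordinates $w_1,\dots,w_{N'}$ of the generic triple, and let $\partial$ be the map defined by this triple. A \emph{generic solution} is a family of vectors $x_d\in\Pi_T\otimes\Lambda_d[w,s,t]$ and $x'_d\in\Pi_T\otimes\Lambda_d[w,s]$, for $d\mid n$, such that
\begin{equation}\label{sol}
\partial x_d=0,\qquad\pi_{d/\ell}x_d=E_\ell x_{d/\ell}\quad(\ell\mid d),\qquad x_d|_{t=0}=s^{2N}x'_d.
\end{equation}
\end{definition}

\begin{theorem}\label{generic}
Let $c$ be a tame Euler system, and suppose $M\mid p^{k_0}$. There are a triple $(\mu^0,\ba^0,\bb^0)$ over $\Z_p[G_n]$, a generic solution, a finite set $U\supset Sn$, and a twist $\chi$ over $\Lambda/(p^{k_0},Y^{k_0})$ with a model on $\Pi\to\Pi^2$, which have the following properties.
\begin{itemize}
\item[(i)] We have $\chi\equiv\chi_n\pmod Y$. The differential of the model is $(j\mu,0)$ with $\mu\equiv\mu^0\pmod Y$. For $v\in Sn$ we have $\chi|_{G_{\Q_v}}=\lambda_v$, and localization of $H^2$ at $v$ is induced by the $v$-th coordinate of $\Pi^2$.
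\item[(ii)] The map $\ba^0$ is surjective. Its kernel on $H^1(A)\subset\Pi_T/M$ is $H^1(Sn,A)$.
\item[(iii)] In a suitable basis of $\Z_p^{2g}=\Z_p^g\oplus\Z_p^g$, we have
$$\ba^0=(\ba',\ba''),\qquad\bb^0=(0,D^0\ba'')+Lj\mu^0|_{Y=0}$$
for some matrices $D^0$ and $L$ over $\cO[G_n]$.
\item[(iv)] The value of $x'_d$ at $(\mu^0,\ba^0,\bb^0)$ and $s=0$ represents $\tilde c_d$ modulo $(M,Y)$.
\end{itemize}
\end{theorem}

\begin{proof}
Introduce variables $y_i$ and $Z_{il}$ for $1\leq i,l\leq N'$. For $k\geq2$ put
$$B_{0,k}=(\Z/p^k)[G_n][Y,s,t,y]/(Y^k,s^k,t^k,y_1^k,\dots,y_{N'}^k),\qquad B_k=B_{0,k}[Z]/(Z)^k.$$
The inverse limit of the $B_k$ is $\mathcal B=\Lambda[[s,t,y,Z]]$. The \emph{augmentation} is the map which kills $Y,s,t,y,Z$. In Steps 1--3 we fix $k$.

\textbf{Step 1.} We construct a twist over $B_{0,k}$. Choose $k'\geq k$ such that $p^{k'}$ kills $1+\mathfrak m_{B_k}$. Choose a finite Galois extension $K/\Q$, unramified outside $Sn$ and containing $K_0\Q(n)(\mu_{p^{k'}})$, such that $G_K$ acts trivially on $\cO/p^k$ and the classes in $H^1(S,\bar\cO^*)$ vanish on $G_K$. Apply Lemma \ref{pairs} with exponent $p^{k'}$ to obtain $Q$, and put $U=Sn\cup Q$. Choose also distinct primes $\ell_1,\dots,\ell_{N'}\in\cI$ which are $1$ modulo $p^{k'}$.

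Lemma \ref{GW} gives characters $\Gamma\to\Z/p^{k'}$ with the following restrictions, and trivial at all other primes of $U\cup\{\ell_1,\dots,\ell_{N'}\}$.
\begin{itemize}
\item At $v\in Sn$, the character $\psi_Y$ is unramified and sends Frobenius to $p^a$.
\item At $q\in Q$, the characters $\psi_s,\psi_t$ form the basis dual to $F_q,\sigma_q$.
\item At $\ell_i$, the character $\psi_i$ sends $\sigma_{\ell_i}$ to $p^a$.
\end{itemize}
Put
$$\chi_0=\chi_n(1+Y)^{\psi_Y}(1+s)^{\psi_s}(1+t)^{\psi_t}\prod_i(1+y_i)^{\psi_i}.$$
For $q\in Q$, we identify $H^2(\Q_q,\cO_{B_{0,k}})$ with $\cO_{B_{0,k}}/(s,t)$ by means of $\psi_s\cup\psi_t$.

Lift the standard generators of the local groups through (\ref{onto}). The kernel of (\ref{onto}) for $\bar\cO$ is dual to a subgroup of $H^1(S,\bar\cO^*)$. By Nakayama's lemma, $g_0$ further locally trivial classes suffice to generate $H^2(\cO_{B_{0,k}})$. We thus get a model on $\Pi\to\Pi^2$ for which $J=\mathrm{im}(j)\oplus(s,t)\cO^{2g}$. Its differential has image in $J$, so it equals $\partial(\mu,\ba,\bb)$ for some triple over $B_{0,k}$.

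\textbf{Step 2.} We identify the augmentations of $\ba$ and $\bb$. Let $\cM$ be a finite $(\cO/p^k)[G_n]$-module and let $x\in H^1(\cM)$. Compute the connecting map of $\cM[s,t]/(s,t)^2\to\cM$, localized at $q\in Q$, in two ways. The model gives $s\ba_q(x)-t\bb_q(x)$. On the other hand,
$$(s\psi_s+t\psi_t)\cup x=\bigl(s\,x(\sigma_q)-t\,x(F_q)\bigr)\,\psi_s\cup\psi_t.$$
So $\ba_q(x)=x(\sigma_q)$ and $\bb_q(x)=x(F_q)$. In particular the kernel of $\ba$ on $H^1(\cM)$ is $H^1(Sn,\cM)$. By global duality and the choice of $K$, the map $\ba:H^1(\bar\cO)\to\bar\cO^{2g}$ is onto. Hence $\ba$ is surjective.

For each pair $\{q,q'\}$ put $\ba'=\ba_q-\ba_{q'}$ and $\ba''=\ba_q+\ba_{q'}$, and likewise for $\bb$. By Lemma \ref{pairs}, the maps $\bb'$ and $\bb''-2D\ba''$ vanish on $H^1(\cM)$ for every such $\cM$. By (\ref{eval}), their augmentations factor through the augmentation of $j\mu$. Thus (iii) holds modulo $p^k$.

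\textbf{Step 3.} Put $\omega_i=((1+y_i)^{p^a}-1)^3=(\chi_0(\sigma_{\ell_i})-1)^3$. Apply Proposition \ref{deform}, taking for $\eta_{il}$ the map defined by $\omega_i$ times the $l$-th basis triple. We obtain a twist $\chi_k$ over $B_k$ and a model. Its differential is defined by a triple whose coordinates satisfy
\begin{equation}\label{coord}
f_l\equiv f_l|_{Z=0}+\sum_i\omega_iZ_{il}\pmod{(Z)^2}.
\end{equation}

The character $\chi_k$ factors through $G_{nmm'}$, where $m=\prod_{q\in Q}q$ and $m'$ is a product of primes in $\cI$. Push $\tilde c_{dmm'}$ forward along $\pi_d\chi_k$, and push $\tilde c_{dm'}$ forward along $\pi_d\chi_k|_{t=0}$. Divide both by the unit $\prod_{\ell\mid m'}P_\ell(\ell^{-1}\chi_k(\Fr_\ell))$. By (\ref{rep}) we get vectors $x_d$ and $x'_d$. At $t=0$ the Euler factor at each $q\in Q$ is $(-s)^{\rank T}$. So these vectors satisfy the equations (\ref{sol}) over $B_k$. The augmentation of $x'_d$ represents $\tilde c_d$ modulo $p^k$.

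\textbf{Step 4.} The sizes of the triples, the vectors, and the matrices in (iii) do not depend on $k$. Lift them to the compact ring $\mathcal B$, and pass to a subsequence on which they all converge. We obtain $f_l\in\mathcal B$ satisfying (\ref{coord}), and a solution of (\ref{sol}) over $\mathcal B$. Let $(\mu^0,\ba^0,\bb^0)$ be the augmentation of the limit triple. Take a large $k$ in the subsequence, and reduce $\chi_k$ and its model to $\Lambda/(p^{k_0},Y^{k_0})$. Then (i), (ii) and (iii) hold.

We claim that the map $\Lambda[w,s,t]\to\mathcal B$ with $w_l\mapsto f_l$ is flat. Both rings are flat over $\Lambda[s,t]$. By the fibre criterion \cite[Tag 00MP]{St}, it suffices to treat $\F_p[w]\to\F_p[[y,Z]]$. These rings are regular, so it is enough to show that the series $f_l-f_l(0)$ generate an ideal of height $N'$.

Suppose that they lie in a prime $\mathfrak q$ of height less than $N'$. Then $\F_p[[y,Z]]/(\mathfrak q,Z)$ has positive dimension. So some prime $\mathfrak P\supset(\mathfrak q,Z)$ omits one of the $y_i$, and $\omega_i$ is a unit at $\mathfrak P$. By (\ref{coord}), the $N'$ series $f_l-f_l(0)$ are then part of a regular system of parameters at $\mathfrak P$. This contradicts the height of $\mathfrak q$, and proves the claim.

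The generic solutions form the kernel of a homomorphism of finitely generated $\Lambda[w,s,t]$-modules. By flatness, the solution over $\mathcal B$ is a $\mathcal B$-linear combination of generic solutions. Replace the coefficients by their augmentations. The resulting generic solution satisfies (iv).
\end{proof}

\section{The proof of the main theorem}\label{secpf}

Put $\nu=\nu(n)$ and $\delta=e(r-1)$. Steps 1 and 2 express the Selmer group in terms of a free module $H$. Steps 3 and 4 extract elements of $\bigwedge^{N+1}H$ from the generic solution. Steps 5 and 6 compute their leading terms.

\textbf{Step 1.} Let $v\in S$. The map $j_v$ is defined over $\Z_p[[Y_v]]$, where $1+Y_v=\lambda_v(\Fr_v)$. Each $\Lambda_d$ is finite and flat over this regular ring of dimension two. Hence the kernel $\cK_v$ of $j_v$ on $T^{g_v}\otimes\Lambda$ is free, and its formation commutes with each $\pi_d$. The image of $j_v$ becomes free after inverting $p$.

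Let $C_v=H^2(\Q_v,T\otimes\Lambda_1(\lambda_v))$ and $\mathfrak a=(M,Y)\subset\Lambda_1$. Put $\Tor_{i,v}=\Tor_i^{\Lambda_1}(C_v,\Lambda_1/\mathfrak a)$. These are the homology groups of the complex
$$\bar\cK_v\longrightarrow A^{g_v}\xrightarrow{\ j_v\ }A,$$
where a bar denotes reduction modulo $(M,Y,I_n)$. Since $C_v$ is a torsion module, $|\Tor_{1,v}|=|\Tor_{0,v}||\Tor_{2,v}|$. Also $\Tor_{0,v}=H^2(\Q_v,A)$.

By flatness over $\Z_p[[Y_v]]$, the group $\cG_v$ is the image of $H^1(\Q_v,T\otimes\Lambda_1(\lambda_v))$. So the connecting map gives
\begin{equation}\label{tor}
H^1(\Q_v,A)/\cG_v\simeq\ker(C_v\otimes\mathfrak a\to C_v)=\Tor_{1,v}.
\end{equation}
Choose $k_0$ so large that $M\mid p^{k_0}$ and each of these finite groups injects into $C_v\otimes(\mathfrak a/(p^{k_0},Y^{k_0}))$. Apply Theorem \ref{generic}. By (i), the model computes (\ref{tor}) on global classes. It sends $x\in H^1(A)$ to the class of $\mu^0_vx$. Hence
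\begin{equation}\label{local}
x|_{G_{\Q_v}}\in\cG_v\iff\mu^0_vx\text{ lies in the image of }\bar\cK_v.
\end{equation}

\textbf{Step 2.} Extend scalars to the ring of integers $R$ of a finite unramified extension of $\Q_p$, keeping the notation $\Lambda_d$. For $z\in R$ put
$$\mu^z=\mu^0+z\ba'.$$
Since $(\ba',\ba'')$ is surjective, so is $(\mu^z,\ba'')$, unless the residue of $z$ lies in a fixed finite subset of $\overline\F_p$. Until Step 6 we fix $z$ for which $(\mu^z,\ba'')$ is surjective.

For $\ell\mid n$, the cokernel of $W_\ell$ on $T\otimes\Lambda$ is cyclic. Choose bases of its source and target in which $W_\ell=\mathrm{diag}(1,\dots,1,E_\ell)$. The last row of $j_\ell\mu^z_\ell$ then has the form
$$\rho_\ell=E_\ell\alpha_\ell+X_\ell\beta_\ell,$$
where $\alpha_\ell$ and $\beta_\ell$ are coordinates of the two components of $\mu^z_\ell$. Let $H\subset\Pi_T\otimes\Lambda$ be the common kernel of $\ba''$ and of all the rows of $j\mu^z$ other than the $\rho_\ell$. By surjectivity,
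$$H\simeq\ker(\mu^z,\ba'')\oplus\bigoplus_{v\in S}\cK_v\oplus\bigoplus_{\ell\mid n}\Lambda^{\rank T+1}.$$
So $H$ is free, its formation commutes with $\pi_d$, and the $\alpha_\ell,\beta_\ell$ are part of a basis of its dual. Over $\Lambda_d[1/p]$ and over $\Lambda_{d,\frp}$, it is a direct summand of $\Pi_T\otimes\Lambda_d$.

Over $\Lambda_{d,\frp}$, the $\cO$-linear map $(j\mu^z,\ba''):\Pi\to\cO^{g'}\oplus\cO^g$ is surjective. By cancellation over a semilocal ring, its kernel is
\begin{equation}\label{kernel}
\Pi_0\simeq(\cO^g\oplus\epsilon\cO)\otimes\Lambda_{d,\frp}.
\end{equation}
In particular $H$ has rank $N+r+\nu$.

\begin{lemma}\label{selmer}
The kernel of $\ba':\bar H\to(R/M)^N$ maps onto $H^1_{\cG^n}(\Q,A)\otimes R$. The cokernel has length $\mathrm{ord}_p(h_n^\cG)$.
\end{lemma}

\begin{proof}
On the kernel of $\ba'$ we have $\mu^z=\mu^0$. By Theorem \ref{generic}(ii), the kernel is therefore $R$ tensored with the group of pairs $(x,(k_v)_{v\in S})$, where $x\in H^1(Sn,A)$ and $k_v\in\bar\cK_v$ maps to $\mu_v^0x$. By (\ref{local}), this group is an extension of $H^1_{\cG^n}(\Q,A)$ by $\bigoplus_v\Tor_{2,v}$.

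By (\ref{tor}) we have $|\cG_v||\Tor_{2,v}|=|H^1(\Q_v,A)|/|H^2(\Q_v,A)|$. The Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW} shows that the group has order
$$h_n^\cG\cdot\frac{M^\nu}{|H^0(\mathbb R,A)|}\prod_{v\in S}\frac{|H^1(\Q_v,A)|}{|H^0(\Q_v,A)||H^2(\Q_v,A)|}=h_n^\cG M^{\nu+r}.$$
Compare this with the rank of $H$.
\end{proof}

\textbf{Step 3.} Let $\bb',C\in\Hom_\cO(\Pi,\cO^g)$ and $D\in\End_\cO(\cO^g)$ be generic. Specialize the generic solution to the triple
$$\bigl(\mu^z,\ \ba^0,\ (\bb',D\ba''+C)+Lj\mu^z\bigr).$$
The equation $\partial x_d=0$ becomes
\begin{equation}\label{three}
j\mu^zx_d=0,\qquad(s\ba'-t\bb')x_d=0,\qquad(s-tD)\ba''x_d=tCx_d.
\end{equation}
Let $\xi_d(z)\in\Pi_T\otimes\Lambda_d$ be the value of $x'_d$ at $\bb'=C=0$, $D=D^0$ and $s=0$. It is a polynomial in $z$. By Theorem \ref{generic}(iii) and (iv),
\begin{equation}\label{zero}
\xi_d(0)\equiv\tilde c_d\pmod{(M,Y)}.
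\end{equation}
We shall use the following consequence of the definition of $e$. If $\Pi'$ is a finitely generated projective $\cO$-module, then $p^e$ times any $\Z_p$-linear map $\Pi'\otimes T\to T^g$ is induced by an $\cO$-linear map $\Pi'\to\cO^g$.

We first remove the last block of (\ref{three}). Let $x^{(0)}$ and $x^{(1)}$ be the parts of $x_d$ of degrees $0$ and $1$ in $C$. Put $\Delta=\det(s-tD\mid T^g)$, which is monic of degree $N$ in $s$. Then $\ba''x^{(0)}=0$ and $(s-tD)\ba''x^{(1)}=tCx^{(0)}$. Hence
$$t\,\mathrm{adj}(s-tD)\,Cx^{(0)}\equiv0\pmod\Delta.$$
Let $C$ run over $p^e$ times the matrix units. The trace of $\mathrm{adj}(s-tD)$ is $\partial\Delta/\partial s$, so $p^et(\partial\Delta/\partial s)x^{(0)}\equiv0$. Therefore $p^et\,\mathrm{disc}_s(\Delta)\,x^{(0)}\equiv0\pmod\Delta$.

The discriminant is a non-zero element of $\Z_p[D,t]$, because $\cO$ has finite index in $\End(T)$. The ring $\Lambda_d[\bb',D,s,t]/\Delta$ is flat over $\Z_p[D,t]$. Hence $\Delta$ divides $x^{(0)}$. Let $\hat x_d$ be the quotient, evaluated at $D=D^0$. It is killed by $j\mu^z$, $\ba''$ and $s\ba'-t\bb'$, and
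$$\pi_{d/\ell}\hat x_d=E_\ell\hat x_{d/\ell},\qquad\hat x_d|_{t=0,\,\bb'=0}\equiv s^N\xi_d(z)\pmod{s^{N+1}}.$$

Give $s$, $t$ and $\bb'$ the bidegrees $(1,1)$, $(1,0)$ and $(0,1)$. All the properties just listed pass to the component of $\hat x_d$ of bidegree $(N,N)$. Take this component and set $t=1$. The result is homogeneous of degree $N$ in $(s,\bb')$. Now use $f=s\ba'-\bb'$ as a variable in place of $\bb'$. Then $f$ is the generic element of $\Hom_\cO(\Pi,\cO^g)$. After inverting $p$, it is the generic $N$-tuple of linear forms on $\Pi_T$.

Apply Lemma \ref{BR} to the coefficient of each power of $s$. It shows that our vector is independent of $s$, and equals $\wedge f(\Omega_d)$ for a unique
$$\Omega_d\in{\bigwedge}^{N+1}\Pi_T\otimes\Lambda_d[1/p].$$
This element is killed by the rows of $j\mu^z$ and $\ba''$. By uniqueness, and by putting $s=1$ and $\bb'=0$, we get
\begin{equation}\label{Omega}
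\pi_{d/\ell}\Omega_d=E_\ell\Omega_{d/\ell},\qquad\xi_d(z)=\wedge\ba'(\Omega_d).
\end{equation}

\textbf{Step 4.} We bound the denominator of $\Omega_d$. Over $\Lambda_{d,\frp}[1/p]$ it lies in $\bigwedge^{N+1}(\Pi_0\otimes T)$. By (\ref{kernel}), we have $\Pi_0\otimes T\simeq(T^g\oplus T^-)\otimes\Lambda_{d,\frp}$. For generic $w:T^-\to T^g$, the map $(1,p^ew)$ is induced by an $\cO$-linear map on $\Pi_0$, and this map extends to $\Pi$. So it is a specialization of $f$. Since $\wedge f(\Omega_d)$ is integral, Lemma \ref{denom} shows that $p^\delta\Omega_d$ is integral at $\frp$.

Thus $p^\delta\Omega_d$ lies in $\bigwedge^{N+1}H$ both over $\Lambda_{d,\frp}$ and over $\Lambda_d[1/p]$. By (\ref{hartogs}) it lies in $\bigwedge^{N+1}H\otimes\Lambda_d$. Lemma \ref{euler} now applies to the family $(p^\delta\Omega_d)$, and gives $\Xi\in\bigwedge^{N+\nu+1}H$. Put $\varepsilon=(-1)^{N\nu}\wedge\ba'(\Xi)$. By (\ref{Omega}),
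\begin{equation}\label{stark}
p^\delta\xi_d(z)=\pi_d(\wedge\rho^{(d)}(\varepsilon))\qquad(d\mid n).
\end{equation}
By Lemmas \ref{smith} and \ref{selmer}, $\bar\varepsilon$ lies in the image of $h_n^\cG\bigwedge^{\nu+1}\ker(\ba'|\bar H)$.

\textbf{Step 5.} Modulo $(M,Y)$, the form $\rho_\ell$ has coefficients in the augmentation ideal. Its linear part is $\bar\rho_\ell=\bar P_\ell\alpha_\ell+X_\ell\beta_\ell$. Define $\bar\rho^{(d)}$ accordingly, and let
$$\vartheta_d\in(\Pi_T\otimes R/M)[X_\ell:\ell\mid d]$$
be the image of $\pi_d(\wedge\bar\rho^{(d)}(\bar\varepsilon))$. It is homogeneous of degree $\nu(d)$. Let $\kappa_d$ be its coefficient of $X_d$. By (\ref{stark}),
\begin{equation}\label{kappa}
p^\delta\xi_d(z)\equiv\kappa_dX_d\pmod{(M,Y,X^2)}.
\end{equation}
For $d'\mid d$ we have $\pi_{d'}\vartheta_d=\vartheta_{d'}\prod_{\ell\mid d/d'}\pi_{d'}(\bar P_\ell)$. By inclusion and exclusion, $\sum_{d'\mid d}(-1)^{\nu(d/d')}\pi_{d'}\vartheta_d=\kappa_dX_d$. So $(\vartheta_d)$ is obtained from $(\kappa_d)$ by the recursion (\ref{rec}).

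Let $x\in H$ reduce to an element of $\ker(\ba'|\bar H)$, and work modulo $(M,Y)$. The connecting map of Lemma \ref{dict}(iii) sends the corresponding cohomology class to the image of $j_\ell\mu_\ell^0x$ in $(A/W_\ell A)\otimes I_n/I_n^2\otimes R$. Since $\ba'x\equiv0\pmod{I_n}$, the vector $j_\ell\mu^z_\ell x$ has the same image. This image is $\bar\rho_\ell(\bar x)$ times a fixed generator. So $\bar\rho_\ell$ is a unit multiple of $\varphi_\ell$ on $\ker(\ba'|\bar H)$. With Step 4 and Lemma \ref{selmer}, this gives
\begin{equation}\label{goal}
\vartheta_n\in h_n^\cG\cR_n^\cG\otimes R.
\end{equation}

\textbf{Step 6.} We have shown that the family $(p^\delta\xi_d(z))_d$ has the form (\ref{kappa}), and that the recursion (\ref{rec}) applied to $(\kappa_d)$ yields an element satisfying (\ref{goal}). These conditions on a family are $R$-linear, and they do not depend on $z$.

Take $R$ with a large residue field. By Lagrange interpolation, $(\xi_d(0))_d$ is an $R$-linear combination of families $(\xi_d(z))_d$ with $z$ as in Step 2. So the conditions also hold for $z=0$. In that case $\kappa_d=p^\delta\kappa'_d$, by (\ref{zero}) and Lemma \ref{dict}(ii). Hence $p^\delta\theta_n(c)\in h_n^\cG\cR_n^\cG\otimes R$. Since $R$ is faithfully flat over $\Z_p$, Theorem \ref{main} follows. \qed

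\section{The optimality of the exponent}\label{secex}

We prove Theorem \ref{sharp}. The Euler system will come from a sublattice $T'$ of $T$. We shall choose $n$ so that the regulator vanishes for $T$ and is non-zero modulo $p$ for $T'$.

\textbf{Step 1.} We construct $T$. Let $K=\Q(\mu_8)$, $\Delta=\Gal(K/\Q)$ and $S=\{2,p\}$. Let $\eta_1,\eta_2$ be the odd characters of $\Delta$, and put $\eta_0=1$ and $\psi=\eta_1\eta_2$.

The field $K$ has class number one, and its units are generated by $\mu_8$ and $1+\sqrt2$. By hypothesis, $1+\sqrt2$ is not a $p$-th power in $K\otimes\Q_p$. (For $p=3$, note that $(1+\sqrt2)^8=577+408\sqrt2$.) No completion of $K$ above $S$ contains $\mu_p$. By global duality, $H^2(S,\F_p(\eta))=0$ for every character $\eta$ of $\Delta$.

So the maximal pro-$p$ extension of $K$ unramified outside $S$ has Galois group $F\rtimes\Delta$ over $\Q$, with $F$ a free pro-$p$ group. By the Euler characteristic formula, the Frattini quotient of $F$ is $\eta_0\oplus\eta_1\oplus\eta_2$. An action of a group of order prime to $p$ on a free pro-$p$ group is determined by its action on this quotient \cite[\S2]{Bo}. Hence $F$ has free generators $x_0,x_1,x_2$ with $\sigma x_i\sigma^{-1}=x_i^{\eta_i(\sigma)}$ for $\sigma\in\Delta$.

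Let $T$ have basis $t_1,\dots,t_{r+1}$, and let $E_{ij}$ be the matrix units. Let $\Delta$ act by $\eta_1$ on $t_1,\dots,t_r$, and by $\psi$ on $t_{r+1}$. Put
$$B_0=\sum_{i<r}E_{i,i+1},\qquad B_2=E_{r,r+1}+p^eE_{r+1,1},$$
and define
$$\varrho(x_0)=1+B_0,\qquad\varrho(x_1)=1,\qquad\varrho(x_2)=(1+B_2)(1-B_2)^{-1}.$$
These matrices are upper unitriangular modulo $p$, and they are compatible with the action of $\Delta$. So they define a representation.

The order $\cO$ contains $B_0$, $B_2$ and $E_{r+1,r+1}$. Hence it contains $E_{i,r+1}$, $p^eE_{r+1,j}$ and $p^eE_{ij}$ for all $i,j\leq r$. The sublattice $T'$ with basis $t_1,\dots,t_r,p^et_{r+1}$ is stable, and $T/T'\simeq(\Z/p^e)(\psi)$. So the invariants of $T$ are $e$ and $r$. One element of $\Delta$ acts by $-1$, so (U) holds. Another element $\tau$ acts by $\mathrm{diag}(-1,\dots,-1,1)$.

Put $\bar T'=T'/pT'$. For $j<r$, let $w_j:F\rtimes\Delta\to\bar T'$ be the cocycle which vanishes on $\Delta$, $x_0$ and $x_2$, and sends $x_1$ to $t_j$. On the closed normal subgroup generated by $x_1$, the tuple $(w_j)$ is an equivariant homomorphism, so its image is an $\cO$-module. Since $p^eE_{r+1,i}\in\cO$, this subgroup contains elements $g_i$ $(i<r)$ such that the last coordinate of $w_j(\tau g_i)$ is $1$ for $j=i$ and $0$ otherwise. The elements $\tau g_i$ fix the cyclotomic $\Z_p$-extension, so they lift to $G_{\Q(\mu_{p^\infty})}$.

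\textbf{Step 2.} We choose $n$. Let $K_1$ be the field cut out by $A$, $\bar T'$, $\mu_M$ and the $w_j$. Say that $\ell$ has \emph{type $i$} if $\Fr_\ell=\tau g_i$ on $K_1$, for a suitable place above $\ell$. We use this place from now on; by Lemma \ref{dict}(iii) the choice does not affect $\cR_n$. Such a prime lies in $\cN$. Up to a unit, $u_\ell(x)$ is the last coordinate of $x(\Fr_\ell)$.

Put $W=(\Z/M)(\psi)$. We have $H^i(S,W)=0$ for all $i$. By duality there is a unique $k_\ell\in H^1(S\ell,W)$ with $k_\ell(\sigma_\ell)=1$. There is also a unique $k^*_\ell\in H^1(S\ell,W(1))$, locally trivial at $S$, with $k_\ell^*(\sigma_\ell)=1$. Here we use the fixed generator of $\Z_p(1)$. For $\ell\neq\ell'$, the sum of the local invariants of $k_{\ell'}\cup k_\ell^*$ is zero. This gives $k_{\ell'}(\Fr_\ell)=k_\ell^*(\Fr_{\ell'})$.

Consider four homomorphisms $G_{K_1}\to\Z/M$: the classes $k_\ell$ and $k_\ell^*$, a character of order $M$ of $G_\ell$, and the Kummer character of $\ell$. Each is surjective on inertia above $\ell$, and unramified outside $S\ell$. The group $\Gal(K_1/\Q)$ acts on them by four characters which are distinct modulo $p$. So they are jointly surjective on the group generated by inertia above $\ell$.

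Therefore, given finitely many primes $\ell$, we can find a new prime $\ell'$ of any type with prescribed values of all $k_\ell(\Fr_{\ell'})$ and $k_{\ell'}(\Fr_\ell)$. We can also require that $\ell$ and $\ell'$ be $M$-th powers modulo each other, and we always do so.

For $i=1,\dots,r-1$ in turn, choose a sequence of primes of type $i$ as follows. If $\ell$ precedes $\ell'$ and $s=k_\ell(\Fr_\ell)$, we require $k_{\ell'}(\Fr_\ell)=\alpha$ and $k_\ell(\Fr_{\ell'})=\alpha s^2$, where $\alpha=\pm1$ and $\alpha\not\equiv s\pmod p$. The values involving the primes kept for earlier types are required to vanish. Keep two members of the sequence which have the same $s$.

Let $n$ be the product of the $\nu=2(r-1)$ primes kept. The matrix $\mathsf D=(k_{\ell'}(\Fr_\ell))_{\ell,\ell'\mid n}$ is block diagonal, with $r-1$ blocks
$$\begin{pmatrix}s&\alpha\\ \alpha s^2&s\end{pmatrix}.$$
The image of such a block is spanned by its second column, and its cokernel is $\Z/M$. All the $\bar P_\ell$ vanish. So $\varphi_\ell=-X_\ell u_\ell$, and $\theta_n(c)=\kappa'_nX_n$ for every $c$.

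\textbf{Step 3.} We show that $\cR_n=0$. Consider $u=(u_\ell):H^1(Sn,A)\to(\Z/M)^\nu$. Modulo $p^e$, it factors through $H^1(Sn,T/T')$. This group has the $k_\ell$ as a basis, and on it $u$ is given by $\mathsf D$, up to units. So $\coker u$ has order at least $p^{e(r-1)}=M$. Hence every determinant $\det(u_\ell(y_i))$ with $y_1,\dots,y_\nu\in H^1(Sn,A)$ vanishes in $\Z/M$. This proves $\cR_n=0$.

\textbf{Step 4.} We construct $c$. The group $H^2(Sn,\bar T')$ is the direct sum of the local groups at the primes dividing $n$. So it has dimension $\nu$, and $H^1(Sn,\bar T')$ has dimension $\nu+r$. Let $u':H^1(Sn,\bar T')\to\F_p^\nu$ be given by the last coordinates of the values at the $\Fr_\ell$.

The submodule $\F_p(\psi)\subset\bar T'$ contributes the columns of $\mathsf D$ to the image of $u'$. The class $w_i$ contributes the vector $(1,1)$ in the $i$-th block. Since $\alpha\not\equiv s$, the map $u'$ is surjective, and $\ker u'$ has dimension $r$. The kernel of $H^1(Sn,\bar T')\to H^1(Sn,T/pT)$ is $H^1(Sn,\F_p(\psi))$. It meets $\ker u'$ in a space of dimension $r-1$. So some $\kappa\in\ker u'$ has non-zero image in $H^1(Sn,T/pT)$.

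The cohomology of $T'\otimes\Z_p[G_n]$ for the set $Sn$ is represented by a minimal complex
$$\rho=(\rho_\ell)_{\ell\mid n}:\ \Z_p[G_n]^{\nu+r}\longrightarrow\Z_p[G_n]^\nu.$$
We choose the basis of the target to lift generators of the local groups. By Lemma \ref{dict}(iii), $\rho_\ell$ is a unit multiple of $X_\ell u'_\ell$ modulo $(p,I_n^2)$.

Since $\bar T'$ has no invariants over any abelian $p$-extension, the construction of Burns and Sano \cite[\S2 and Appendix A]{BS} applies. It gives an Euler system of rank $r$ for $T'$ over the maximal abelian $p$-extension of $\Q$, with Euler polynomials $P_\ell(\ell^{-1}x)$. Its component at $\Q(n)$ is the image under $\wedge\rho$ of a basis of $\bigwedge^{\nu+r}\Z_p[G_n]^{\nu+r}$.

Contraction with $r-1$ compatible systems of linear forms turns it into an Euler system of rank one (\cite[\S6]{R2}, \cite[\S1.2.3]{PR}). Any linear form at $\Q(n)$ belongs to such a system, because the restriction maps on $H^1$ are injective with torsion-free cokernel. So for every $\Xi\in\bigwedge^{\nu+1}\Z_p[G_n]^{\nu+r}$ there is a family $\tilde c$ with $\tilde c_n=\wedge\rho(\Xi)$. Change its Euler factors by \cite[Lemma 9.6.1]{R}, as in Lemma \ref{dict}(i), to obtain an Euler system $c$ for $T'\subset T$.

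Since $u'$ is surjective, $\wedge u'$ maps $\bigwedge^{\nu+1}H^1(Sn,\bar T')$ onto $\ker u'$. By Lemma \ref{dict}(ii), we can choose $\Xi$ so that the derivative class of $c$ in $H^1(\Q,\bar T')$ is $\kappa$. Then $\kappa'_n\in H^1(\Q,A)$ has non-zero image in $H^1(\Q,T/pT)$. Multiplication by $M/p$ embeds the latter group in $H^1(\Q,A)$, so $(M/p)\kappa'_n\neq0$.

Finally, the coefficient of $X_n$ is well defined on $I_n^\nu/I_n^{\nu+1}\otimes\Z/M$, as one sees by reducing modulo $(X^2)$. So $(M/p)\theta_n(c)=(M/p)\kappa'_nX_n$ is non-zero in $H^1(\Q,A)\otimes I_n^\nu/I_n^{\nu+1}$. This proves Theorem \ref{sharp}. \qed

\end{document}
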